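# A SHORT PROOF OF BREAKDOWN BY PROPAGATION OF OUTLIERS

Claude

*Autonomous unpublished manuscript*

We revisit the theorem of Alqallaf, Van Aelst, Yohai and Zamar that an affine equivariant location estimator which is $\delta$-consistent at infinity has breakdown point at most $1-(1/2-\delta)^{1/d}$ under independent componentwise contamination. We prove it in a few lines from one identity for the contaminated vector. For weighted averages, including the minimum covariance determinant and $S$-estimators, the same identity gives breakdown through a single inequality, with no use of equivariance or consistency at infinity. We also clarify the hypothesis: consistency at the untransformed central distribution alone is enough when that distribution has a density, but not in general.

*AMS subject classifications.* Primary 62F35; secondary 62H12.
*Key words and phrases.* Affine equivariance, breakdown point, cellwise outliers, independent contamination, weighted average.

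**1. Introduction.** Whether an estimator is robust depends on how the errors enter the data. In the model of Tukey (1962) and Huber (1964), a minority of the cases is spoiled and all other cases are intact. If errors instead strike each of $d$ variables independently with probability $\epsilon$, only a fraction $(1-\epsilon)^d$ of the cases is intact. A method that relies on half of the cases is then in danger even for small $\epsilon$.

Alqallaf, Van Aelst, Yohai and Zamar (2009), henceforth AVYZ, made this precise in two stages. Their Theorem 1 bounds the breakdown point of affine equivariant estimators that are "$\delta$-consistent at infinity." Their Lemma 1, which holds most of the technical work, verifies this property for weighted averages by a contradiction argument involving rescaling, weak convergence and tail estimates.

The closest later result that we know is due to Raymaekers and Rousseeuw (2023); see also Hubert, Raymaekers and Rousseeuw (2026). They move a whole sample to a distant hyperplane $x_1+\cdots+x_d=c$ by changing one cell per case, and obtain the finite-sample bound $\lceil n/d\rceil/n$. Their replacement values depend on the clean data, so their argument does not apply in the model of AVYZ.

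We simplify both stages, to different degrees. The original proof of the abstract theorem is already short. Ours keeps its point-mass contamination and its use of a positive matrix, and the saving there is modest. The substantial saving is in the passage to actual estimators, where one inequality replaces the lemma and the theorem together. Like the hyperplane argument, this inequality looks only at the sum of the coordinates. No result of AVYZ is used.

Section 2 fixes the model. Section 3 proves the theorem, and Section 4 treats weighted averages and examples. Section 5 examines the hypothesis on the central distribution, and Section 6 concludes. The Appendix serves only Section 5.

**2. The contamination framework.** We observe

$$\mathbf X=(\mathbf I-\mathbf B)\mathbf Y+\mathbf B\mathbf Z,\qquad \mathbf B=\operatorname{diag}(B_1,\dots,B_d).$$

Here $\mathbf Y,\mathbf Z,B_1,\dots,B_d$ are independent, $\mathbf Y\sim H_0$, each $B_i$ is Bernoulli$(\epsilon)$, and $\mathbf Z$ is arbitrary. This is the *fully independent contamination model* (FICM). Throughout, $H_0$ has finite first moments. Let $\mathcal F^I_\epsilon$ be the set of possible distributions of $\mathbf X$. The breakdown point of a location functional $\mathbf T$ is

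$$\varepsilon^*_{\rm FICM}(\mathbf T,H_0)=\inf\Big\{\epsilon>0:\ \sup_{H\in\mathcal F^I_\epsilon}\|\mathbf T(H)\|=+\infty\Big\}.$$

We write $\mathbf T(\mathbf X)$ for the value of $\mathbf T$ at the law of $\mathbf X$. Affine equivariance means $\mathbf T(A\mathbf X+\mathbf c)=A\mathbf T(\mathbf X)+\mathbf c$ for all invertible $A$ and all $\mathbf c$.

Let $\mathbf 1=(1,\dots,1)'$ and take $\mathbf Z=h\mathbf 1$ with $h>0$. The observed vector becomes

$$\mathbf X_h=\mathbf V+h\mathbf b,\qquad \mathbf V=(\mathbf I-\mathbf B)\mathbf Y,\quad \mathbf b=(B_1,\dots,B_d)'. \tag{1}$$

Neither $\mathbf V$ nor $\mathbf b$ depends on $h$, and $|V_i|\le |Y_i|$. We put $p=P(\mathbf b=\mathbf 0)=(1-\epsilon)^d$.

**3. Breakdown of affine equivariant estimators.** For a distribution function $G_0$ on $R$ with finite first moment, let $\mathcal G_h(G_0)$ consist of the distributions $G$ on $R^d$ whose marginals satisfy $G_i(x)\le G_0(x-h)$ for all $x$ and $1\le i\le d$.

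DEFINITION 1 (AVYZ). Let $0<\delta<1/2$. The functional $\mathbf T$ is *$\delta$-consistent at infinity for a distribution $F$* if, for each such $G_0$ and each $0\le q\le 1/2-\delta$,

$$\lim_{h\to\infty}\ \inf_{G\in\mathcal G_h(G_0)}T_i\big(qF+(1-q)G\big)=+\infty,\qquad 1\le i\le d.$$

We say that $\mathbf T$ has this property *at the model $H_0$* if it has it for the law of $A\mathbf Y$, for every invertible $A$.

This makes explicit two conventions on which the proof of AVYZ relies. First, they display only $q=1/2-\delta$, but they explain and use the property for smaller $q$ too. Second, their theorem names $H_0$, but their proof applies the property to a linear image of $H_0$. Section 5 shows that the second convention can be dropped when $H_0$ has a density, and that the theorem can fail without it otherwise.

THEOREM 1. *Suppose that $\mathbf T$ is affine equivariant and $\delta$-consistent at infinity at the model $H_0$. Then*

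$$\sup_{H\in\mathcal F^I_\epsilon}\|\mathbf T(H)\|=+\infty\qquad\text{for every }\ \epsilon\ge\epsilon_0=1-(1/2-\delta)^{1/d}.$$

*In particular, $\varepsilon^*_{\rm FICM}(\mathbf T,H_0)\le 1-(1/2-\delta)^{1/d}$.*

PROOF. Fix any invertible $A$ with all entries at least 1. With probability $p\le1/2-\delta$, independently of $\mathbf Y$, we have $\mathbf b=\mathbf 0$ and $A\mathbf X_h=A\mathbf Y$. Otherwise, by (1), every coordinate of $A\mathbf X_h$ is at least $h+\min_j(A\mathbf V)_j$. This minimum is integrable and does not depend on $h$, so Definition 1 applies with $G_0$ its conditional law given $\mathbf b\ne\mathbf 0$. Thus every coordinate of $A\mathbf T(\mathbf X_h)=\mathbf T(A\mathbf X_h)$ tends to $+\infty$, and $\mathbf T(\mathbf X_h)$ is unbounded. □

REMARK 1. The hypothesis is used for one matrix only, and this may be the matrix $\mathbf I+\mathbf 1\mathbf 1'$ of AVYZ. We therefore need no more than their proof does. The endpoint $\epsilon=\epsilon_0$ is now included. It uses only $q=1/2-\delta$, so the bound on the breakdown point does not depend on the first convention.

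**4. Breakdown of weighted averages.** Suppose that $\mathbf T(H)=E_H[w(H,\mathbf X)\mathbf X]$, where

$$0\le w(H,\mathbf x)\le K,\qquad P_H\big(w(H,\mathbf X)\ge\eta\big)\ge\gamma, \tag{2}$$

for positive constants $K,\eta,\gamma$ that do not depend on $H$. This covers the functionals in Lemma 1 of AVYZ, with $\gamma=1/2-\delta_0$ in their notation. We assume no equivariance.

THEOREM 2. *Under* (2),

$$\sum_{i=1}^d T_i(\mathbf X_h)\ \ge\ \eta\,[\gamma-(1-\epsilon)^d]\,h-K\sum_{i=1}^dE|Y_i|.$$

*Hence $\mathbf T$ is unbounded on $\mathcal F^I_\epsilon$ for every $\epsilon>1-\gamma^{1/d}$.*

PROOF. Let $w$ be the weight given to $\mathbf X_h$. The variable $w\,\mathbf 1'\mathbf b$ is nonnegative. It is at least $\eta$ on the event $\{w\ge\eta,\ \mathbf b\neq\mathbf 0\}$, whose probability is at least $\gamma-p$. By (1),

$$\mathbf 1'\mathbf T(\mathbf X_h)=h\,E(w\,\mathbf 1'\mathbf b)+E(w\,\mathbf 1'\mathbf V)\ \ge\ \eta(\gamma-p)h-K\sum_iE|Y_i|.\qquad\square$$

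REMARK 2. The same line proves Lemma 1 of AVYZ, although we do not need that lemma. Let $F$ have finite first moments, let $\mathbf X\sim qF+(1-q)G$ with $G\in\mathcal G_h(G_0)$, and let $N$ be the indicator that $\mathbf X$ was drawn from $G$. The negative part of $X_i-hN$ has mean at most $C=\int|x_i|\,dF+\int|x|\,dG_0$. Therefore

$$T_i(\mathbf X)=h\,E(wN)+E[w(X_i-hN)]\ \ge\ \eta(\gamma-q)h-KC.$$

So $\mathbf T$ is $\delta$-consistent at infinity for $F$ whenever $\delta>1/2-\gamma$.

*Examples.* The mean satisfies (2) with $K=\eta=\gamma=1$. The next two functionals satisfy (2) for every $0<\gamma<1/2$, so Theorem 2 gives

$$\varepsilon^*_{\rm FICM}(\mathbf T,H_0)\le 1-2^{-1/d}\le(\log 2)/d.$$

As in AVYZ, the functionals are taken to exist at the distributions considered. The checks are essentially theirs.

*Minimum Covariance Determinant.* This functional [Rousseeuw (1984)] has weights $w=\phi/E_H\phi$, where $0\le\phi\le1$ selects a part of $H$ of mass $E_H\phi\ge1/2$. Then $\phi\le w\le2$ and $1/2\le\eta+P_H(\phi\ge\eta)$ for every $\eta>0$. So (2) holds with $K=2$ and $\eta=1/2-\gamma$.

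*S-estimators.* Let $\rho$ be differentiable and nondecreasing on $[0,\infty)$, with $\rho(0)=0$ and $\rho(\infty)=1$. Assume that $u(t)=\rho'(t)/t$, extended continuously to 0, is finite, nonincreasing, and positive wherever $\rho<1$. Let $D$ be the Mahalanobis distance of $\mathbf X$ for the fitted location and scatter. The 50% breakdown $S$-functional satisfies [Davies (1987), Lopuhaä (1989)]

$$E_H\rho(D)=1/2,\qquad \mathbf T(H)=E_H[u(D)\mathbf X]/E_Hu(D).$$

Choose $r$ with $\rho(r)=1/(2-2\gamma)<1$. Markov's inequality gives $P_H(D\le r)\ge\gamma$, and hence $\gamma u(r)\le E_Hu(D)\le u(0)$. So (2) holds with $K=u(0)/(\gamma u(r))$ and $\eta=u(r)/u(0)$.

**5. The role of the central distribution.** The statement of AVYZ could be read as assuming consistency at infinity for $F=H_0$ only. Their proof does not cover that reading. The following proposition, proved in the Appendix, addresses it. Part (a) includes all the elliptical models of AVYZ that have finite first moments.

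PROPOSITION 1. (a) *If $H_0$ has a Lebesgue density, the conclusion of Theorem 1 holds for every affine equivariant $\mathbf T$ that is $\delta$-consistent at infinity for $F=H_0$.*

(b) *Let $H_0$ be uniform on the unit circle in $R^2$. There is an affine equivariant $\mathbf T$ that is $\delta$-consistent at infinity for $F=H_0$, for every $\delta$, and vanishes on $\mathcal F^I_\epsilon$ for every $\epsilon<1/2$.*

Since $\epsilon_0<1/2$ when $d=2$ and $\delta<1/4$, part (b) refutes this reading for general $H_0$. By Remark 2, the distinction does not matter for weighted averages.

**6. Concluding remarks.** Theorem 2 shows that affine equivariance is not needed to explain the failure of the usual weighted estimators. They give appreciable weight to about half of the cases. Once the clean cases are fewer than that, some of this weight falls on contaminated cases, and outliers of a common sign cannot cancel in the sum of the coordinates. The bias then grows at least linearly in the size of the outliers.

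The proofs of Theorems 1 and 2 use the law of $\mathbf b$ only through $p=P(\mathbf b=\mathbf 0)$. They therefore apply unchanged to unequal contamination rates and to indicators that depend on one another, under the conditions $p\le1/2-\delta$ and $p<\gamma$, respectively.

## APPENDIX

**A.1. Proof of Proposition 1(a).** We use a positive matrix close to the identity, and spend a little of the contamination on restoring $H_0$.

Let $f$ be the density of $H_0$. For $0<t\le1$, put $A_t=\mathbf I+t\mathbf 1\mathbf 1'$, so that $\|A_t\|\le1+d$ and $\|A_t^{-1}\|\le1$. Let $f_t$ be the density of $A_t^{-1}\mathbf Y$. Then

$$\int(1+\|\mathbf x\|)\,|f_t-f|\,d\mathbf x\to0\qquad\text{as }t\to0. \tag{3}$$

Indeed, the linear maps $f\mapsto f_t$ are contractions in this weighted $L^1$ norm, and (3) is clear on the dense set of continuous functions with compact support.

Let $\nu$ be the measure with density $\epsilon^{-d}|f_t-f|$. For small $t$ its mass is below 1. Give $\mathbf Z$ the distribution obtained from $\nu$ by placing the remaining mass at $z\mathbf 1$, where $z>0$. The events $\mathbf b=\mathbf 0$ and $\mathbf b=\mathbf 1$ show that the law of $\mathbf X$ dominates the measure with density $pf+|f_t-f|\ge pf_t$. Hence

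$$A_t\mathbf X\sim pH_0+(1-p)G$$

for some probability distribution $G$.

For an integer $n\ge1$, let $\varphi_n(\mathbf x)=\max_i(n-x_i)^+$. This function is 1-Lipschitz and at most $n+\|\mathbf x\|$. Splitting over the events $\{\mathbf b=\mathbf 0\}$, $\{\mathbf b\ne\mathbf 0,\mathbf Z\ne z\mathbf 1\}$ and $\{\mathbf b\ne\mathbf 0,\mathbf Z=z\mathbf 1\}$ gives

$$
\begin{aligned}
(1-p)\int\varphi_n\,dG&=E\varphi_n(A_t\mathbf X)-pE\varphi_n(\mathbf Y)\\
&\le td\,E\|\mathbf Y\|+\int\big[n+(1+d)(E\|\mathbf Y\|+\|\mathbf x\|)\big]\,d\nu(\mathbf x)\\
&\quad+E\big(n+(1+d)\|\mathbf Y\|-tz\big)^+ .
\end{aligned}
$$

The first two terms do not involve $z$ and, by (3), tend to 0 with $t$. For fixed $t$, the third tends to 0 as $z\to\infty$. Choose $t_n$ and then $z_n$ so that the resulting $\mathbf X^{(n)}$ and $G^{(n)}$ satisfy $\int\varphi_n\,dG^{(n)}\le2^{-n}$.

Take independent vectors $\mathbf U^{(n)}\sim G^{(n)}$, and let $G_0$ be the law of the integrable variable $W=-\sum_n\varphi_n(\mathbf U^{(n)})$. Since $U^{(n)}_i\ge n+W$, we have $G^{(n)}\in\mathcal G_n(G_0)$. Consistency at infinity for $H_0$ and equivariance now give $\|A_{t_n}\mathbf T(\mathbf X^{(n)})\|\to\infty$. As $\|A_{t_n}\|\le1+d$, it follows that $\|\mathbf T(\mathbf X^{(n)})\|\to\infty$. □

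**A.2. Proof of Proposition 1(b).** We let the distribution select its own coordinates, in the spirit of the transformation–retransformation method of Chakraborty and Chaudhuri (1996).

Let $\Gamma$ be the unit circle and $S_j=\{\mathbf x:|x_j|\le1\}$. Call an invertible affine map $g$ a *frame* for $H$ if

$$H\ge\tfrac14\,gH_0\ \text{ as measures},\qquad H(gS_j)>\tfrac12\ \text{ for }j=1,2, \tag{4}$$

where $gH_0$ is the image of $H_0$. An affine map that preserves $\Gamma$ is orthogonal, so the ellipse $g\Gamma$ determines the measure $gH_0$. Distinct ellipses meet in finitely many points, so their measures are mutually singular. By (4), the frames for $H$ yield at most four ellipses.

Let $\mathbf T(H)$ be the average of the centers of these ellipses, or the mean of $H$ if there is no frame. This is affine equivariant on the class of distributions that have a frame or a finite mean. For the mixtures in Definition 1 the coordinates of the mean always exist in $(-\infty,+\infty]$, and we allow the value $+\infty$ there.

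*No breakdown.* Let $H\in\mathcal F^I_\epsilon$ with $\epsilon<1/2$. The identity is a frame, because $H\ge(1-\epsilon)^2H_0$ and $H(S_j)\ge1-\epsilon$. Now let $\Gamma'\ne\Gamma$ be an ellipse. A clean case lies on $\Gamma'$ with probability zero. So does a case with exactly one contaminated cell: given $\mathbf Z$ and $\mathbf b$, it has an atomless law on a line, and the line meets $\Gamma'$ at most twice. Thus $H(\Gamma')\le\epsilon^2<1/4$, and $\Gamma'$ does not come from a frame. Therefore $\mathbf T(H)=\mathbf 0$.

*Consistency at infinity.* Let $H=qH_0+(1-q)G$ with $q<1/2$ and $G\in\mathcal G_h(G_0)$. If $H$ has no frame, then $T_i(H)\ge(1-q)(h+\int x\,dG_0)$.

Suppose that $g$ is a frame. For large $h$, uniformly in $G$, the quadrant $Q=\{x_1>1,x_2>1\}$ satisfies

$$H(Q)\ge(1-q)\big(1-2G_0(1-h)\big)>\tfrac12 .$$

If $g\Gamma=\Gamma$, then $g$ is orthogonal. One of the perpendicular strips $gS_1,gS_2$ then has the form $\{|\mathbf a'\mathbf x|\le1\}$ for a unit vector $\mathbf a$ with nonnegative entries. On $Q$ we have $\mathbf a'\mathbf x>a_1+a_2\ge1$. So this strip misses $Q$, contradicting (4).

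Hence $gH_0$ is singular with respect to $H_0$, and (4) gives $G\ge\frac14gH_0$. Since $gH_0$ is symmetric about its center $\mathbf c$,

$$\tfrac18\le G_i(c_i)\le G_0(c_i-h).$$

This holds for every frame, so $T_i(H)\ge h+G_0^{-1}(1/8)$. In both cases the lower bound tends to $+\infty$, uniformly in $G$. □
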